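# Spectral Theory and Representations of Reductive Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta$ be a sublaplacian on a real reductive group and $\pi$ an irreducible tempered representation. We prove that the number of eigenvalues $\le\lambda$ of $\pi(\Delta)$ is comparable to the symplectic volume of an explicit part of the coadjoint orbits of $\pi$, with constants independent of $\pi$. The trace of the heat semigroup and the lowest eigenvalue are estimated in the same way. The result covers all irreducible representations of compact groups. It also holds for the whole unitary dual of $GL(n,\mathbb C)$ and the generic unitary dual of $GL(n,\mathbb R)$. The proof uses only the character of $\pi$. It gives a statement for arbitrary Lie groups that contains the theorem of Levy-Bruhl, Mohamed and Nourrigat on nilpotent groups.

## 1. Introduction

Take first a compact connected Lie group, generators $X_1,\dots,X_p$ of its Lie algebra, and $\Delta=-\sum X_j^2$. In the irreducible representation $\pi$ of highest weight $\Lambda$, the operator $\pi(\Delta)$ is a Hermitian matrix. If the commutators of length $\le\kappa$ span the Lie algebra, the subelliptic estimate confines its eigenvalues to an interval $[C^{-1}|\Lambda|^{2/\kappa}-C,\ C|\Lambda|^2]$. It does not say where they lie in this interval.

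For $SU(2)$ and $p=2$ one can compute. In spin $j\ge1$ the eigenvalues are $j(j+1)-k^2$, with $k=-j,\dots,j$. There are none below $j$, and for $\lambda\ge j$ the number of those $\le\lambda$ is of order $\min(\lambda/j,j)$. Up to constants, this is the symplectic area of the part of the coadjoint orbit $|l|=j+\frac12$ where
$$|l_1|+|l_2|+|l_3|^{1/2}\le\lambda^{1/2}.$$
The last term is absent from the symbol of $\Delta$ and comes from the commutator.

Levy-Bruhl, Mohamed and Nourrigat [10] proved that such a description holds on every stratified nilpotent group, uniformly in the representation. This is a form of Fefferman's uncertainty principle [4]. Their proof starts from a realization of $\pi$ by first order differential operators, that is, from a real polarization. Representations of compact groups and discrete series do not in general have one. We show that the estimate nevertheless holds, and that it follows from Kirillov's character formula on any Lie group.

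## 2. Statement of the results

Let $G$ be a Lie group with Lie algebra $\mathfrak g$ of dimension $n$. Fix a Euclidean norm on $\mathfrak g$ with $|[X,X']|\le|X||X'|$. Let $X_1,\dots,X_p$ generate $\mathfrak g$, and suppose that their iterated commutators $X_I$ of length $|I|\le\kappa$ span it. For $l\in\mathfrak g^*$ put
$$|\!|\!|l|\!|\!|=\sum_{|I|\le\kappa}|l(X_I)|^{1/|I|}.$$
If $\pi$ is a unitary representation, $\pi(\Delta)$ denotes the Friedrichs extension of $-\sum\pi(X_j)^2$ from the smooth vectors, and $N(\lambda)$ is the rank of its spectral projection on $[0,\lambda]$. Given a measure $\mu$ on $\mathfrak g^*$, put
$$N_0(\lambda)=\mu\{l:\ |\!|\!|l|\!|\!|^2\le\lambda\}.$$
For $f\in C_c^\infty(\mathfrak g)$ we write $\pi(f)=\int f(X)\pi(\exp X)\,dX$ and $\hat f(l)=\int f(X)e^{il(X)}dX$. The Jacobian of the exponential map is $j_{\mathfrak g}$.

Suppose now that $G$ is the group of real points of a connected reductive group, with maximal compact subgroup $K$. Rossmann [16] (see also [15, §6]) attaches to an irreducible tempered representation $\pi$ a finite union $\mathcal O_\pi$ of coadjoint orbits with the infinitesimal character of $\pi$. Its Liouville measure $\mu_\pi$ satisfies
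$$\operatorname{Tr}\pi(j_{\mathfrak g}^{1/2}f)=\int\hat f\,d\mu_\pi \tag{1}$$
for $f$ supported in a fixed neighbourhood of $0$. When $G$ is compact, $\mathcal O_\pi$ is the orbit of $\Lambda+\rho$.

We can treat a larger class. For $b\ge0$, let $\mathcal R_b$ be the set of unitary representations of finite length whose character is that of some $\operatorname{Ind}_P^G(\sigma\otimes e^\nu)$, where:

- $P=MU$ is a parabolic subgroup;
- $e^\nu$ is a positive character of $M$ with $|\nu|\le b$;
- $\sigma$ is a unitary character of $M$, or a discrete series or limit of discrete series of $M$ modulo the centre, with unitary central character.

If $\sigma$ is a character, let $\mu_\sigma$ be the unit mass at $-i\,d\sigma$. Otherwise let $\mu_\sigma$ be given by (1). Extend linear forms on $\mathfrak m$ by zero on $\mathfrak u$ and on the opposite nilradical. The measure attached to $\pi$ is
$$\int a\,d\mu=\int_K\int_{\mathfrak m^*}\int_{\mathfrak p^\perp}a\big(k\cdot(l'+y)\big)\,dy\,d\mu_\sigma(l')\,dk. \tag{2}$$
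With the usual normalization of $dy$, this is the Liouville measure, with multiplicities, of the orbits induced from $\mathcal O_\sigma$. In particular it is invariant.

The class $\mathcal R_0$ contains every irreducible tempered representation [9], and then $\mu=\mu_\pi$. By Vogan's classification [17], a fixed $\mathcal R_b$ contains all irreducible unitary representations of $GL(n,\mathbb C)$ and all the generic ones of $GL(n,\mathbb R)$.

**Theorem 1.** *There is a constant $C>1$, depending only on $G$, $b$ and $X_1,\dots,X_p$, such that for every $\pi\in\mathcal R_b$,*
$$C^{-1}N_0(C^{-1}\lambda)\le N(\lambda)\le CN_0(C\lambda)\qquad\text{for all }\lambda\ge C.$$

To our knowledge this is new even for compact groups. The theorem of [10] was extended to Rockland operators by ter Elst and Robinson [3], still on nilpotent groups. Manchon's Weyl formula [11] concerns elliptic operators in a fixed representation. On a compact group, the estimates for sublaplacians on manifolds (see [2]) give only the sum of the functions $N(\lambda)$ over all $\pi$, weighted by $\dim\pi$. The theory of maximal hypoellipticity [5, 12] gives a priori inequalities, locally or in cones, and does not count eigenvalues.

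For reductive groups the closest work is the microlocal calculus of Nelson and Venkatesh [15], refined in [14]. It is uniform in tempered $\pi$, but it requires regions of $\mathfrak g^*$ on which commutators are smaller than products by a power of the scale. For a sublaplacian the two have the same size.

Let $Z(t)=\operatorname{Tr}e^{-t\pi(\Delta)}$ and $Z_0(t)=\int e^{-t|\!|\!|l|\!|\!|^2}d\mu(l)$. Let $\lambda_1$ be the lowest eigenvalue of $\pi(\Delta)$, and let $E_0$ be the minimum of $|\!|\!|l|\!|\!|^2$ on the support of $\mu$.

**Theorem 2.** *With $C$ as in Theorem 1, suitably increased, every $\pi\in\mathcal R_b$ satisfies*
$$C^{-1}Z_0(Ct)\le Z(t)\le CZ_0(C^{-1}t)\qquad(0<t\le1),$$
$$C^{-1}(1+E_0)\le1+\lambda_1\le C(1+E_0).$$

Both theorems come from a result on arbitrary Lie groups. Let $\mu$ be a positive tempered measure on $\mathfrak g^*$, invariant under the coadjoint action. We say that $(\pi,\mu)$ *satisfies* $(K_b)$ if, for all $f\in C_c^\infty(\{|X|<1/b\})$, the operator $\pi(f)$ is of trace class and
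$$\operatorname{Tr}\pi(f)=\int_{\mathfrak g^*}\Big(\int_{\mathfrak g}f(X)\,w(l,X)\,e^{il(X)}\,dX\Big)d\mu(l).$$
Here $w$ is measurable in $l$, holomorphic and bounded by $b$ for $X\in\mathfrak g_{\mathbb C}$ with $|X|<1/b$, and $w(l,0)=1$. Kirillov's formula is the case $w=j_{\mathfrak g}^{-1/2}$. Put $\|\mu\|_m=\int(1+|l|)^{-m}d\mu$.

**Theorem 3.** *Let $G$ be any Lie group and let $b,m\ge1$. There is $C$, depending only on $G$, $b$, $m$ and the $X_j$, such that for every pair satisfying $(K_b)$ and every $\lambda\ge C$,*
$$N(\lambda)\le CN_0(C\lambda)+\lambda^{-m}\|\mu\|_m,\qquad N_0(\lambda)\le CN(C\lambda)+\lambda^{-m}\|\mu\|_m.$$

This contains Theorem 1 of [10]. On a stratified group, $(K_b)$ holds with $w=1$, and $\|\mu\|_{n+1}<\infty$ for every orbit. Replace $\pi$ by $\pi\circ\delta_t$ and $\lambda$ by $t^2\lambda$, where $\delta_t$ are the dilations. The counting functions are unchanged, and the error terms tend to $0$ as $t\to\infty$.

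We do not know whether every irreducible unitary representation of a reductive group satisfies $(K_b)$. Those outside the classes $\mathcal R_b$ are not treated here.

## 3. Proof of the results

A direct use of the character formula leaves a rapidly decreasing tail. This is not enough for a uniform estimate, since an orbit may carry far more mass just outside a region than inside it. We therefore modify the region in $n$ steps, each of which affects the eigenvalue count and the volume in the same way. At the end all commutators are small and the tail is harmless.

The alternative used at each step is a quantitative form of Kirillov's lemma [7]. The treatment of small neighbourhoods as approximate subgroups follows Howe's $p$-adic theory [6].

### 3.1. Cells

A *cell* $c$ consists of a Euclidean norm $|\cdot|_c$ on $\mathfrak g$ and a point $\xi\in\mathfrak g^*$, its centre. The dual norm is also written $|\cdot|_c$. Put $\pi_\xi(X)=\pi(X)-i\xi(X)$. On the space $\mathcal H^1$ of $C^1$ vectors of $\pi$, consider the closed form
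$$Q_c(u)=\sum_j\|\pi_\xi(e_j)u\|^2,$$
where $(e_j)$ is any orthonormal basis for $c$. Let $H_c$ be the associated selfadjoint operator, and put
$$N_c(R)=\operatorname{rank}\mathbf 1_{[0,R^2]}(H_c),\qquad V_c(R)=\mu\{l:\ |l-\xi|_c\le R\}.$$
By the minimax principle, $N_c(R)$ is the supremum of the dimensions of the subspaces on which $Q_c(u)\le R^2\|u\|^2$.

The letter $\mathcal N$ stands for either $N$ or $V$. Both have the following properties.

**(a)** $\mathcal N_c$ does not change when the norm and the centre are transported by $\operatorname{Ad}(\exp X)$.

**(b)** If the norms of $c$ and $c'$ differ by a factor at most $2$ and $|\xi-\xi'|_c\le1$, then $\mathcal N_{c'}(R)\le\mathcal N_c(2R+2)$, and conversely.

For (b), note that $Q_c(u)^{1/2}$ is the Hilbert–Schmidt norm of $X\mapsto\pi_\xi(X)u$.

Let $0<r<1\le A$. We call $c$ *$(r,A)$-admissible* if, for all $X,X'$,
$$r^A|X|_c\le|X|\le r|X|_c,\qquad|\xi|\le r^{-A},$$
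$$|[X,X']|_c+|\xi([X,X'])|\le A|X|_c|X'|_c.$$
For example, the ball of radius $|\xi|^{1/2}$ about a large $\xi$ defines an admissible cell.

**Theorem 4.** *Given $A,R,b,m\ge1$, there is $C$ such that, for $r\le1/C$, every $(r,A)$-admissible cell and every pair satisfying $(K_b)$ obey*
$$N_c(R)\le CV_c(C)+r^m\|\mu\|_m,\qquad V_c(R)\le CN_c(C)+r^m\|\mu\|_m. \tag{3}$$

In the proof, constants may depend on $\mathfrak g$ and on the listed parameters, but never on $r$, $c$, $\pi$ or $\mu$. The number $r$ is always small enough in terms of the constants already chosen. We may assume $\|\mu\|_m<\infty$.

### 3.2. Subdivision of a cell

**Lemma 5.** *Let $c$ have centre $\xi$ and orthonormal basis $e_1,\dots,e_n$. Let $L\ge1$ and $E=Le_1$, and assume that*
$$|[E,X]|_c+|\xi([E,X])|\le A|X|_c\quad\text{for all }X.$$
*For $t\in\mathbb Z$, let $c_t$ be the cell with orthonormal basis $E,e_2,\dots,e_n$ whose centre $\xi_t$ agrees with $\xi$ on $e_2,\dots,e_n$ and satisfies $\xi_t(E)=\xi(E)+t$. For $R\ge1$ there is $C=C(n,A,R)$ such that*
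$$\mathcal N_c(R)\le\sum_{|t|\le CL}\mathcal N_{c_t}(C),\qquad\sum_{|t|\le RL}\mathcal N_{c_t}(R)\le C\,\mathcal N_c(C).$$

*Proof.* For $V$, the first inequality is a covering. For the second, the sets involved lie in $\{|l-\xi|_c\le3R\}$ and overlap at most $2R+1$ times.

For $N$, let $T=-i\pi_\xi(E)$ and $q(u)=Q_c(u)+\|u\|^2$. With $X_s=e^{-s\operatorname{ad}E}X$ we have
$$\pi_\xi(X)e^{isT}=e^{isT}\big(\pi_\xi(X_s)+i\xi(X_s-X)\big).$$
The hypothesis therefore gives
$$q(e^{isT}u)\le Cq(u)\qquad(|s|\le1). \tag{4}$$
Note also that
$$Q_{c_t}(u)-\|(T-t)u\|^2=Q_c(u)-L^{-2}\|Tu\|^2.$$

Choose $\phi\in C_c^\infty(-1,1)$ with $\int|\phi|^2=2\pi$. Let $u_t$ be the Fourier coefficients of $s\mapsto\phi(s)e^{isT}u$ on $[-\pi,\pi]$. Parseval's formula, (4) and an integration by parts give
$$\sum\|u_t\|^2=\|u\|^2,\qquad\sum q(u_t)\le Cq(u),\qquad\sum\|(T-t)u_t\|^2\le C\|u\|^2.$$
Hence
$$\sum_t\big(Q_{c_t}(u_t)+t^2L^{-2}\|u_t\|^2\big)\le Cq(u).$$
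The minimax principle for $\bigoplus_t(H_{c_t}+t^2L^{-2})$ proves the first inequality.

For the second, fix an integer $D\ge8\pi R$, and let $t$ run over one residue class modulo $D$, with $|t|\le RL$. Let $u_t$ belong to a finite dimensional space $F_t$ on which $Q_{c_t}(u)\le R^2\|u\|^2$. Take a smooth $\psi\ge0$ of integral $1$, supported in $|s|\le1/(2R)$, and put
$$v_t=\int\psi(s)e^{is(T-t)}u_t\,ds,\qquad v=\sum_tv_t.$$
Then $\|v_t\|\ge\frac12\|u_t\|$, and $w_t=(T-t)v_t$ satisfies $\|w_t\|\le2R\|v_t\|$. Since $T$ is symmetric,
$$(t-t')\langle v_t,v_{t'}\rangle=\langle v_t,w_{t'}\rangle-\langle w_t,v_{t'}\rangle.$$
On our progression, the matrix with off-diagonal entries $1/(t-t')$ has norm at most $\pi/D$, by Hilbert's inequality. Thus
$$\|v\|^2\ge\Big(1-\frac{4\pi R}D\Big)\sum\|v_t\|^2\ge\frac18\sum\|u_t\|^2.$$
On the other hand, $v=\int\psi(s)e^{isT}\big(\sum_te^{-ist}u_t\big)ds$. By (4) and Parseval's formula,
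$$q(v)\le C\sum q(u_t)\le C\sum\|u_t\|^2,$$
where the last step uses $|t|\le RL$. It follows that $\sum\dim F_t\le N_c(C)$. Add over the $D$ residue classes. ∎

### 3.3. Almost commutative cells

The next lemma is a variant of the operator calculus of [15].

**Lemma 6.** *Let $0<\delta\le1$. Theorem 4 holds, with $C$ depending also on $\delta$, for the cells such that*
$$|[X,X']|_c+|\xi([X,X'])|\le r^\delta|X|_c|X'|_c.$$

*Proof.* Put $\eta=r^\delta$ and $\zeta=l-\xi$. Admissibility gives $1+|l|\le2r^{-A}(1+|\zeta|_c)$. So for $k$ large and any fixed $S$,
$$\eta^k\int(1+|\zeta|_c)^{-k}d\mu+\eta^kV_c(S)=O(\varepsilon),\qquad\varepsilon=r^{m+1}\|\mu\|_m. \tag{5}$$
For the rest of the proof, identify $\mathfrak g$ with $\mathbb R^n$ by an orthonormal basis for $c$, and drop the index from the norm. Put $W(x)=e^{-i\xi(x)}\pi(\exp x)$.

Fix a real even function $a_1\in C_c^\infty(\{|\zeta|<1\})$ with $0\le a_1\le1$ and $a_1=1$ for $|\zeta|\le\frac12$. For a fixed $S\ge1$, write $a(\zeta)=a_1(\zeta/S)=\hat f_0(\zeta)$. Let $f(x)=f_0(x)a_1(\eta^{1/8}x)$. The operator
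$$T=\int f(x)W(x)\,dx$$
is selfadjoint, and $\|T\|\le\|f_0\|_{L^1}\le C$.

By the Campbell–Hausdorff formula, $\exp x\exp z\exp y=\exp(x+y+z+h)$. The remainder $h$ is holomorphic in the complex region $|x|,|y|,|z|\le\eta^{-1/4}$, where it satisfies $|h|+|\xi(h)|\le C\eta^{1/2}$. For real $|z|\le1$, condition $(K_b)$ gives
$$\operatorname{Tr}(TW(z)T)=\int B(l,z)\,d\mu(l),$$
where
$$B=\iint f(x)f(y)\,e^{i\zeta(x+y+z)}\,\Psi\,dx\,dy,\qquad\Psi=e^{i(\zeta+\xi)(h)}\,w(l,x+y+z+h).$$
We claim that for $|\alpha|\le2$ and every $k$,
$$\big|\partial_z^\alpha\big(B-a(\zeta)^2e^{i\zeta(z)}\big)\big|\le C\eta^{1/4}\mathbf 1_{|\zeta|\le S}+C\eta^k(1+|\zeta|)^{-k}. \tag{6}$$

Suppose first that $|\zeta|\le\eta^{-1/4}$. Then $\Psi=1+O(\eta^{1/4})$ in the whole complex region. Expand $\Psi-1$ in powers of $(x,y)$ to a high order $k'$. By Cauchy's inequalities, the coefficients are $O(\eta^{1/4})$ and the remainder is $O(\eta^{k'/8})$ on the support of $f(x)f(y)$. The same bounds hold for their $z$-derivatives. In the polynomial terms we may replace $f$ by $f_0$, with an error smaller than any power of $\eta$. These terms then yield products of derivatives of $a$ at $\zeta$, which vanish for $|\zeta|>S$. This proves (6) in this range.

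Suppose next that $|\zeta|\ge\eta^{-1/4}$. The phase $\zeta(y+h)$ has $y$-gradient of norm at least $|\zeta|/2$, and all its derivatives are $O(|\zeta|)$. The derivatives of the amplitude $f(x)f(y)e^{i\xi(h)}w$ are bounded in $L^1$. Integration by parts in $y$ gives $\partial_z^\alpha B=O(|\zeta|^{-5k})$, which implies (6).

Evaluate the trace and its $z$-Laplacian at $z=0$. By (5) and (6), the Hilbert–Schmidt norms satisfy
$$\begin{aligned}\|T\|_{HS}^2&=\int a^2\,d\mu+O\big(\eta^{1/4}V_c(S)+\varepsilon\big),\\ \sum_j\|\pi_\xi(e_j)T\|_{HS}^2&=\int|\zeta|^2a^2\,d\mu+O\big(\eta^{1/4}V_c(S)+\varepsilon\big).\end{aligned} \tag{7}$$

We have $\|W(x)u-u\|\le|x|\,Q_c(u)^{1/2}$. Take $S$ equal to a large multiple of $R$. Then $\|Tu-u\|\le\frac12\|u\|$ whenever $Q_c(u)\le R^2\|u\|^2$. Hence
$$N_c(R)\le4\|T\|_{HS}^2\le CV_c(S)+C\varepsilon,$$
which gives the first inequality of (3).

Now take $S=2R$, and split $T$ with the spectral projection of $H_c$ on $[0,4S^2]$. This gives
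$$\|T\|_{HS}^2\le\|T\|^2N_c(2S)+\frac1{4S^2}\sum_j\|\pi_\xi(e_j)T\|_{HS}^2.$$
Since $|\zeta|\le S$ on the support of $a$, we obtain from (7)
$$V_c(R)\le CN_c(4R)+C\eta^{1/4}V_c(2R)+C\varepsilon.$$
Apply this successively with $R,2R,\dots,2^{4k-1}R$. The remaining term $C\eta^kV_c(2^{4k}R)$ is $O(\varepsilon)$ by (5). This gives the second inequality. ∎

### 3.4. Proof of Theorem 4

Call a subspace $\mathfrak d\subset\mathfrak g$ *$\delta$-flat* for an $(r,A)$-admissible cell if its $c$-orthogonal projection $\Pi$ satisfies
$$|[\Pi X,X']|_c+|\xi([\Pi X,X'])|+|\Pi[X,X']|_c\le r^\delta|X|_c|X'|_c.$$
We prove the following statement by induction on $k$:

*For all $A,R,b,m$ and $0<\delta\le1$, the inequalities (3) hold for the cells that have a $\delta$-flat subspace of codimension $k$.*

The case $k=0$ is Lemma 6, and the case $k=n$ is the theorem. Let $k\ge1$, and put
$$J=\lceil A\rceil,\qquad\gamma=\frac\delta{16J},\qquad\tau=r^\gamma,\qquad L=\tau^{-1}.$$
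Thus $r^\delta\le\tau^{16}$. Lengths, operator norms and orthogonality refer to $c$ unless otherwise stated.

**An almost central vector.** There is a unit vector $Y\perp\mathfrak d$ with
$$\|\operatorname{ad}Y\|\le3\tau^8. \tag{8}$$
To find it, start from a unit vector $Y_0\perp\mathfrak d$. As long as $\|\operatorname{ad}Y_i\|>\tau^8|Y_i|_c$, choose a unit vector $X$ such that $Y_{i+1}=[X,Y_i]$ has $|Y_{i+1}|_c>\tau^8|Y_i|_c$.

This cannot be done $J$ times. Indeed, it would give $|Y_J|_c>r^{1/2}$, whereas comparison with the fixed norm gives $|Y_J|_c\le r^{-A}r^{J+1}\le r$. So some $Y_i$ satisfies $\|\operatorname{ad}Y_i\|\le\tau^8|Y_i|_c$. If $i\ge1$, flatness gives
$$|\Pi Y_i|_c\le r^\delta|Y_{i-1}|_c\le\tau^8|Y_i|_c.$$
The normalization of $(1-\Pi)Y_i$ then satisfies (8).

Put $\omega(X)=\xi([Y,X])$. We distinguish two cases.

**First case: $|\omega|_c\le\tau^2$.** Lemma 5 applies to $c$ with $e_1=Y$. Consider the resulting cells $c_t$ with $|t|\le C_1L$, for any fixed $C_1$. Their centres satisfy $|\xi_t-\xi|_c\le C_1$.

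A unit vector for $c_t$ has the form $\alpha Y+X$, with $|\alpha|\le L$, $X\perp Y$ and $|X|_c\le1$. By (8) and the assumption on $\omega$, a bracket of $\alpha Y$ with such a vector has length $O(\tau^7)$, and $\xi_t$ takes a value $O(\tau)$ on it. For a unit vector of $\mathfrak d$ in place of $\alpha Y$, both quantities are $O(Lr^\delta)$. Finally, the component along $\mathfrak d\oplus\mathbb RY$ of a bracket of two unit vectors for $c_t$ has $c_t$-length $O(\tau)$, because lengths along $Y$ have been divided by $L$.

So the $c_t$ are $(r^{1/2},A')$-admissible for a constant $A'$, and $\mathfrak d\oplus\mathbb RY$ is $\gamma$-flat for them. Apply the induction hypothesis to them with exponent $m'=2m+4$, between the two inequalities of Lemma 5:
$$\begin{aligned}N_c(R)&\le\sum_{|t|\le C_1L}N_{c_t}(C_1)\\&\le\sum_{|t|\le C_1L}\big(C_2V_{c_t}(C_2)+r^{m+2}\|\mu\|_m\big)\\&\le C_3V_c(C_3)+r^m\|\mu\|_m.\end{aligned}$$
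The same chain holds with $N$ and $V$ exchanged.

**Second case: $|\omega|_c>\tau^2$.** The restriction of $\omega$ to $\mathfrak d$ has norm at most $r^\delta$. Hence there are a unit vector $E\perp\mathfrak d$ and a number $\beta\ge\tau^2/2$ such that
$$|\omega-\beta E^*|_c\le r^\delta,$$
where $E^*$ is the scalar product with $E$. For unit vectors $X,X'$, Jacobi's identity and (8) give
$$\omega([X,X'])=\xi([[Y,X],X'])+\xi([X,[Y,X']])=O(\tau^8).$$
Therefore
$$E^*([X,X'])=O(\tau^6). \tag{9}$$

Let $c'$ be the cell with centre $\xi$ in which $E/L$ is a unit vector, the norm being unchanged on $E^\perp$ and $E$ remaining orthogonal to $E^\perp$. Unit vectors for $c'$ have $c$-length at most $1$. By (9), the component along $E$ of the bracket of two of them has $c'$-length $O(\tau^5)$. Their brackets with $E/L$, or with a unit vector of $\mathfrak d$, have $c'$-length $O(\tau)$, and $\xi$ is $O(\tau)$ on these brackets. Thus $c'$ is $(r^{1/2},A')$-admissible, and $\mathfrak d\oplus\mathbb RE$ is $\gamma$-flat for it.

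The same bounds show that Lemma 5 applies to $c'$ with $e_1=E/L$. The resulting cells $c_t$ have the norm of $c$ and the centres $\xi+tE^*$.

We claim that for $|t|\le C_1L$ these cells are almost conjugate to $c$. Take $s=t/\beta$, so that $s=O(\tau^{-3})$. By (8),
$$\|e^{s\operatorname{ad}Y}-1\|=O(\tau^5),$$
$$\xi\circ e^{s\operatorname{ad}Y}=\xi+s\omega+O(s^2\tau^8)=\xi+tE^*+O(\tau^2).$$
By (a) and (b), we get $\mathcal N_{c_t}(R)\le\mathcal N_c(2R+2)$, and conversely. Lemma 5 now yields, for each fixed $R$,
$$L\,\mathcal N_c(R)\le C\,\mathcal N_{c'}(C),\qquad\mathcal N_{c'}(R)\le CL\,\mathcal N_c(C).$$
Insert the induction hypothesis for $c'$, with exponent $2m+4$, between these two inequalities. The factors $L$ cancel, and (3) follows. ∎

### 3.5. Proof of Theorem 3

Choose a basis $Y_1,\dots,Y_n$ of commutators, of lengths $k_1,\dots,k_n$, such that for each $k$ the $Y_i$ with $k_i\le k$ span all commutators of length $\le k$. Let $c(r)$ be the cell with centre $0$ and orthonormal basis $e_i=r^{k_i}Y_i$. For small $r$ it is $(r^{1/2},A)$-admissible, with $A$ fixed. The definitions give
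$$N_0(r^{-2})\le V_{c(r)}(\sqrt n),\qquad V_{c(r)}(R)\le N_0(C_Rr^{-2}),\qquad N_{c(r)}(R)\le N(C_Rr^{-2}).$$
By Theorem 4, it remains to prove that
$$N(C^{-1}r^{-2})\le N_{c(r)}(C). \tag{10}$$

Let $d$ be the control distance of the $X_j$. The ball-box theorem [13] states that $d(e,\exp x)\le C_1r$ when $|x|_{c(r)}\le1$ and $r$ is small. If $u$ lies in the spectral subspace of $\pi(\Delta)$ for $[0,(2C_1r)^{-2}]$, integration along horizontal paths then gives
$$\|\pi(\exp x)u-u\|\le\tfrac12\|u\|.$$

In the coordinates given by the $e_i$, fix a smooth $\phi\ge0$ of integral $1$ supported in $|x|_{c(r)}\le1/A$. Then $\|\pi(\phi)u\|\ge\frac12\|u\|$. Moreover
$$\pi(e_i)\pi(\phi)=-\pi\big(\operatorname{div}(\phi v_i)\big),\qquad v_i(x)=\frac{\operatorname{ad}x}{e^{\operatorname{ad}x}-1}\,e_i.$$
The fields $v_i$ are bounded in $C^1$ on the support of $\phi$, uniformly in $r$. Hence $Q_{c(r)}(\pi(\phi)u)\le C\|\pi(\phi)u\|^2$, and (10) follows from the minimax principle. ∎

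### 3.6. Proof of Theorems 1 and 2

Let $\pi\in\mathcal R_b$. There are finitely many conjugacy classes of parabolic subgroups, so we may fix $P$. We check $(K_{b'})$ for a fixed $b'$, and then bound $\mu$ from above and below.

**The character.** Near the identity, the formula for induced characters [8, Ch. X] reads
$$\operatorname{Tr}\pi(j_{\mathfrak g}^{1/2}f)=c_P\int_K\operatorname{Tr}(\sigma\otimes e^\nu)(j_{\mathfrak m}^{1/2}f_k)\,dk,$$
where
$$f_k(Y)=\int_{\mathfrak u}f(\operatorname{Ad}k(Y+X))\,dX.$$
Insert (1) for $\sigma$, or the value of $\sigma$ if it is a character. Then write the integral over $\mathfrak p$ as an integral over $\mathfrak p^\perp$, by Fourier inversion. We obtain the formula of $(K_{b'})$ with the measure (2) and the amplitude
$$j_{\mathfrak g}(X)^{-1/2}\,e^{\nu(\operatorname{Ad}k^{-1}X)}.$$
When $\sigma$ is a character, there is a further factor $j_{\mathfrak m}^{1/2}$, evaluated at the $\mathfrak m$-component of $\operatorname{Ad}k^{-1}X$. The average of this amplitude over the fibres of $(k,l',y)\mapsto l$ is an admissible $w(l,X)$.

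**Upper bound for $\mu$.** In an irreducible unitary representation of $M$, a type of the maximal compact subgroup has multiplicity at most a constant times its dimension. Consequently $|\operatorname{Tr}\sigma(f)|\le C\|f\|_{C^k}$ for $f$ supported near $0$, with $C$ and $k$ independent of $\sigma$ [8, Chs. VIII and X].

Apply (1) to $f(X)=R^{\dim\mathfrak m}\phi(RX)$, where $\phi$ has small support, $\hat\phi\ge0$, and $\hat\phi\ge1$ on the unit ball. This gives $\mu_\sigma\{|l|\le R\}\le CR^{C}$ for $R\ge1$. By (2), there is $m_0$ such that
$$\|\mu\|_{m_0}\le C\qquad\text{for all }\pi\in\mathcal R_b. \tag{11}$$

**Lower bound for $\mu$.** Identify $\mathfrak m^*$ with $\mathfrak m$ by an invariant form. The infinitesimal character of a discrete series, or of a limit of discrete series, takes integer values on the coroots. Hence $\mu_\sigma$ is carried by the set $\mathcal S$ of those $l$ for which every nonzero eigenvalue of $\operatorname{ad}l$ has modulus at least a fixed $c_0>0$. This is also true when $\sigma$ is a character.

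**Lemma 7.** *For $l\in\mathcal S$, the part of the orbit $\mathcal O_l$ within distance $1$ of $l$ has Liouville measure at least $C^{-1}(1+|l|)^{-C}$.*

*Proof.* We use orbits of the identity component of $M$, and may assume $\dim\mathcal O_l>0$. Let $\varrho(l)$ be the supremum of the radii of the balls contained in an orthogonal projection of $\mathcal O_l\cap B(l,1)$ onto a subspace of dimension $\dim\mathcal O_l$. This is a semialgebraic function on the closed semialgebraic set $\mathcal S$. We show that it is locally bounded below by a positive constant.

Let $l_0=s+e\in\mathcal S$ be a Jordan decomposition, and let $\mathfrak z$ be the centralizer of $s$. Since $\operatorname{ad}l_0$ is invertible on $\mathfrak m/\mathfrak z$, every $l$ near $l_0$ is conjugate to some $l'\in\mathfrak z$ near $l_0$. The eigenvalues of $\operatorname{ad}l'$ on $\mathfrak z$ are small, so they vanish if $l\in\mathcal S$. Thus $l'=s'+e'$, with $s'$ central in $\mathfrak z$ and near $s$, and $e'$ nilpotent in $[\mathfrak z,\mathfrak z]$ and near $e$.

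There are finitely many nilpotent orbits in $\mathfrak z$. We may therefore assume that $e'$ lies in a fixed one whose closure contains $e$. Choose $e''$ in this orbit with $|e''-e|<\frac12$. Then $\mathcal O_l$ passes through $s'+e''$ and has the same dimension as the orbit of $s+e''$. The inverse function theorem, with $s'$ as a parameter, bounds $\varrho(l)$ from below.

It follows that $R\mapsto\inf\{\varrho(l):l\in\mathcal S,\ |l|\le R\}$ is a positive semialgebraic function. It is therefore at least $C^{-1}R^{-C}$ for $R\ge1$ [1, Ch. 2]. Finally, the Poisson tensor at $l$ has norm $O(|l|)$. So on $\mathcal O_l\cap B(l,1)$ the Liouville measure is at least $C^{-1}(1+|l|)^{-C}$ times the Euclidean surface measure. ∎

The measure $\mu$ is carried by the points $l=k\cdot(l'+y)$ of (2). At such a point, let $k$ vary by at most $(1+|l|)^{-1}$, and let $l'$ and $y$ vary by at most $1$. Lemma 7 then gives
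$$\mu(B(l,C))\ge C^{-1}(1+|l|)^{-C}.$$
Since $|\!|\!|l|\!|\!|^2\le\lambda$ implies $|l|\le C\lambda^{\kappa/2}$ for $\lambda\ge1$, there are constants $C_1$ and $m_1$ such that
$$N_0(\lambda)>0\ \Longrightarrow\ N_0(C_1\lambda)\ge C_1^{-1}\lambda^{-m_1}\qquad(\lambda\ge1). \tag{12}$$

**Conclusion.** Apply Theorem 3 with $m>\max(m_0,m_1)$. By (11), the error terms are $O(\lambda^{-m})$, uniformly in $\pi$.

In the first inequality of Theorem 3, the error is less than $\frac12$ for large $\lambda$. Since $N(\lambda)$ is an integer, we get $N(\lambda)\le2CN_0(C\lambda)$.

Apply the second inequality at $C_1\lambda$. If $N_0(\lambda)>0$ and $\lambda$ is large, (12) shows that the error is at most $\frac12N_0(C_1\lambda)$. Hence
$$N_0(\lambda)\le N_0(C_1\lambda)\le2CN(CC_1\lambda).$$
This proves Theorem 1.

The estimate of $\lambda_1$ in Theorem 2 follows by comparing the thresholds at which $N$ and $N_0$ become positive. For the heat trace, write
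$$Z(t)=t\int_0^\infty e^{-t\lambda}N(\lambda)\,d\lambda,$$
and similarly for $Z_0$. Replacing $N(\lambda)$ by $N(\lambda+C)$ multiplies such an integral by a factor between $1$ and $e^{Ct}$, and the same is true for $N_0$. Theorem 1 then gives the stated bounds for $t\le1$. ∎
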